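\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
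\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Rigidity of quantum uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a rigidity theorem for quantum uniform Roe algebras over arbitrary von Neumann algebras. For quantum metric spaces of bounded geometry, every Morita equivalence between these algebras is generated by a quantum relation of finite degree which is a coarse equivalence up to arbitrarily small errors. In particular, the \cstar-algebra determines the underlying von Neumann algebra up to Morita equivalence and finite index. The errors vanish for classical spaces and for spaces over factors with trivial isotropy, but not in general. As an application, the reduced \cstar-crossed product of a factor by an outer action of a torsion-free group determines the factor, the group, and the action up to cocycle conjugacy.
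\end{abstract}

\maketitle

\section{Introduction}

The uniform Roe algebra of a metric space is the norm closure of the operators of finite propagation \cite{Roe}, and the \emph{rigidity problem} asks how much of the space it remembers. For uniformly locally finite spaces the answer is now known. After the work of J.~\v{S}pakula and R.~Willett on spaces with property A \cite{SW}, it was proved in \cite{BBFKVW} that two such spaces are coarsely equivalent exactly when their uniform Roe algebras are Morita equivalent. D.~Mart\'inez and F.~Vigolo treated Roe algebras with infinite multiplicity \cite{MV}, A.~Vignati showed that isomorphisms yield bijective coarse equivalences \cite{Vi} (see also \cite{Kr}), and T.~Zhang extended this to nonmetrizable coarse spaces \cite{Zh}. In all of these theorems the algebra of functions on the space is $\ell_\infty(X)$.

Let us recall how $\ell_\infty(X)$ can be replaced by any von Neumann algebra $\cM\subset\cB(H)$. Following N.~Weaver \cite{We}, a \emph{quantum relation} on $\cM$ is a weak$^*$-closed $\cM'$-bimodule in $\cB(H)$. A quantum metric in the sense of G.~Kuperberg and Weaver \cite{KW} gives an increasing sequence $\cM'=\cV_0\subset\cV_1\subset\cdots$ of quantum relations, where $\cV_n$ stands for the operators of propagation at most $n$. B.~M.~Braga, J.~Eisner, and D.~Sherman \cite{BES} introduced the associated \emph{quantum coarse structure} $\sV$ and the \emph{quantum uniform Roe algebra} $\cstu(\cM,\sV)=\overline{\bigcup_n\cV_n}$. They proposed the development of a rigidity theory for these algebras \cite[Section 5.3]{BES}, and as a first step showed that certain isomorphisms are spatial.

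The purpose of this article is to solve the quantum rigidity problem for spaces of bounded geometry, with no restriction on the type, the center, or the size of $\cM$. The classical arguments start from rank one projections and compare matrix entries, whereas our algebras may contain no compact operator at all. We instead construct the coarse equivalence as a finite index bimodule, found inside the \cstar-algebra by an averaging argument.

\smallskip

The paper is organized as follows. Section \ref{SecPrelim} fixes notation and states the results we quote. In Section \ref{SecBG} we define \emph{bounded geometry}: each $\cV_n$ has a finite basis over $\cM'$ with respect to a faithful conditional expectation. This reduces to uniform local finiteness for classical spaces, and it holds for Cayley graphs of discrete quantum groups and for crossed products of arbitrary von Neumann algebras. We also study the \emph{isotropy algebra} $\cM\cap\cstu(\cM,\sV)$, which classically is just $\ell_\infty(X)$.

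Section \ref{SecUniform} shows that the unit ball of any von Neumann subalgebra of a metrizable quantum uniform Roe algebra is \emph{uniformly} approximable by the $\cV_n$ (Theorem \ref{ThmUniform}). For copies of $\ell_\infty$ in classical algebras this goes back to a Baire category lemma of Braga and I.~Farah \cite{BF}. The general case rests on a theorem about derivations (Theorem \ref{ThmDer}) whose hardest case is type $\mathrm{II}_1$.

Our main result is Theorem \ref{ThmMain}, proved in Section \ref{SecRigid}. Suppose that $(\cM,\sV)$ and $(\cN,\sW)$ have bounded geometry. Then every Morita equivalence between their quantum uniform Roe algebras is generated by a weak$^*$-closed $\cN'$--$\cM'$ bimodule $\cX$, finitely generated on both sides, such that
\[
\cX\cV_n\cX^*\ \text{ lies approximately in some }\cW_m,\qquad \cX^*\cW_n\cX\ \text{ lies approximately in some }\cV_m,
\]
uniformly on unit balls and with any prescribed error. Moreover, $\cN'$ is a finite index subalgebra of an amplification of $\cM'$. The construction of $\cX$ is modelled on the averaging of Jones projections by E.~Christensen \cite{Ch79} and on S.~Popa's intertwining technique \cite{Po06}. The new difficulties are that there is no trace, and that the intertwiners must lie in the \cstar-algebra and be dense in it in norm.

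In Section \ref{SecExact} we ask when the word ``approximately'' can be deleted. For classical spaces it can, and we recover the Morita rigidity theorem of \cite{BBFKVW}. It can also be deleted when $\cM$ and $\cN$ are factors of any type and the isotropy is trivial (Theorem \ref{ThmFactor}). This gives a strong rigidity theorem for crossed products: for outer actions of countable torsion-free groups on $\sigma$-finite factors, every isomorphism $P\rtimes_r\Gamma\cong Q\rtimes_r\Lambda$ of reduced \cstar-crossed products comes from a cocycle conjugacy, up to an inner automorphism (Theorem \ref{ThmCrossed}). Thus for the hyperfinite $\mathrm{II}_1$ factor $R$, the algebra $R\rtimes_r\Gamma$ remembers $\Gamma$, although by \cite{Co} the von Neumann crossed product is $R$ whenever $\Gamma$ is amenable. Finally, Section \ref{SecSharp} shows that exact rigidity fails in the presence of isotropy, and that the hypotheses of metrizability and bounded geometry cannot be omitted.

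\section{Preliminaries: quantum coarse spaces}\label{SecPrelim}

\subsection{Basic notation}
Rows and columns of operators are finite and carry the operator norm. We write $P^k$ for the rows or the columns of length $k$ over $P$, as the context requires. If $\cX$ and $\cY$ are spaces of operators, $\cX\cY$ is the linear span of their products, with no closure taken. For a column $c$ and a space $\cV$, we let $d(c,\cV)$ be the distance from $c$ to the columns of the same length with entries in $\cV$. Conditional expectations are not assumed normal.

\subsection{Quantum coarse spaces}
A \emph{quantum coarse structure} on $\cM\subset\cB(H)$ is a family $\sV$ of quantum relations which contains $\cM'$ and is closed under subrelations, adjoints, and weak$^*$ closures of sums and products. The norm closure of its union is $\cstu(\cM,\sV)$. The structure is \emph{metrizable} if it consists of the subrelations of the terms of a sequence of self-adjoint quantum relations
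\[
\cM'=\cV_0\subset\cV_1\subset\cdots,\qquad \cV_m\cV_n\subset\cV_{m+n}.
\]
This is equivalent to being countably generated \cite[Section 3.2]{BES}. We always fix such a sequence. The spaces $M_r(\cV_n)$ define a metrizable structure on $H^r$ whose algebra is $M_r(\cstu(\cM,\sV))$.

\begin{definition}
A space of operators is \emph{controlled} if it is contained in some $\cV_n$. A bounded set $S$ of operators, or of columns of varying lengths, is \emph{equicontrolled} if $\sup_{c\in S}d(c,\cV_n)\to0$ as $n\to\infty$.
\end{definition}

Equicontrolled sets remain so after multiplication on either side by a fixed element of $\cstu(\cM,\sV)$. Since each $\cV_n$ is weak$^*$-closed, the weak$^*$ closure of an equicontrolled set of operators is equicontrolled. In particular, it is contained in $\cstu(\cM,\sV)$.

\subsection{Three tools}
The first is the averaging theorem of Christensen and A.~Sinclair (\cite{CS}; see also \cite[Section 1.7]{SS}).

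\begin{theorem}\label{ThmCS}
Let $Q$ be a von Neumann algebra. There is a net of columns $(m_j^\alpha)_j$ over $Q$, with $\sum_j(m_j^\alpha)^*m_j^\alpha=1$, such that for every completely bounded map $\phi\colon Q\to Q$ the weak$^*$ limits
\[
\tilde\phi(q)=\lim_\alpha\sum_j(m_j^\alpha)^*\phi(m_j^\alpha q)
\]
exist and satisfy $\tilde\phi(q)=q\tilde\phi(1)$ for all $q\in Q$.
\end{theorem}

The references treat right modules and allow infinite sequences $(m_j)$. Taking adjoints changes the side. An infinite sequence can be replaced by the columns $(m_1,\dots,m_N,r_N)$ with $r_N=(1-\sum_{j\le N}m_j^*m_j)^{1/2}$, because $r_N\to0$ strongly. We call a net as in the theorem an \emph{averaging net}, and we drop the index $\alpha$. We take the net to be universal, so that all bounded averages along it converge weak$^*$.

The second tool is the little Grothendieck inequality \cite{Ha}: if $u$ is a bounded linear map from a \cstar-algebra to a Hilbert space, there are states $\varphi,\psi$ with $\|u(x)\|^2\le\|u\|^2(\varphi(x^*x)+\psi(xx^*))$. The third is Phillips's lemma \cite[Chapter VII]{Di}: if $\mu_i$ are bounded finitely additive measures on $\N$ and $\mu_i(S)\to0$ for every $S\subset\N$, then $\sum_j|\mu_i(\{j\})|\to0$.

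\section{Bounded geometry}\label{SecBG}

In this section $(\cM\subset\cB(H),\sV)$ is metrizable, $P=\cM'$, and $A=\cstu(\cM,\sV)$. Let $E\colon A\to P$ be a faithful conditional expectation. Any right $P$-module of operators $\cX$ with $\cX^*\cX\subset A$ has the inner product $\langle\xi,\eta\rangle=E(\xi^*\eta)$ and the norm $\|\xi\|_E=\|E(\xi^*\xi)\|^{1/2}$. An \emph{$E$-basis} of $\cX$ is a row $x=(x_1,\dots,x_k)$ over $\cX$ such that $\xi=\sum_ix_iE(x_i^*\xi)$ for all $\xi\in\cX$.

\begin{definition}
A quantum coarse space has \emph{bounded geometry} if it is metrizable and there is a faithful conditional expectation $E_0\colon A\to P$ such that every $\cV_n$ has an $E_0$-basis.
\end{definition}

One should think of $E_0$ as the diagonal of a matrix, and of a basis as a decomposition of an entourage into finitely many partial translations. Closely related conditions are M.~Wasilewski's bounded degree for quantum graphs \cite{Wa} and the discreteness of \cstar-inclusions of R.~Hern\'andez Palomares and B.~Nelson \cite{HN}.

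\subsection{Examples}
For atomic algebras the expectation comes for free.

\begin{proposition}
Let $\cM=\prod_{x\in X}\cB(H_x)$ act on $\bigoplus_xH_x$, with each $H_x$ separable, and let $\chi_x$ be the projection onto $H_x$. A metrizable structure on $\cM$ has bounded geometry if and only if $\sup_x\dim(\cV_n\chi_x)<\infty$ for every $n$. In particular, a classical metric space has bounded geometry exactly when it is uniformly locally finite.
\end{proposition}

\begin{proof}
Here $P=\ell_\infty(X)$, so a basis of length $k$ gives $\dim(\cV_n\chi_x)\le k$. Conversely, suppose these dimensions are at most $k$. The unit sphere of $\cV_n\chi_x$ has a $\frac12$-net with at most $5^{2k}$ points. Averaging vector states that nearly norm these points gives a normal state $\omega_{n,x}$ on $\cB(H_x)$ with $\omega_{n,x}(a^*a)\ge5^{-2k}\|a\|^2/16$ on $\cV_n\chi_x$. Choose faithful normal states $\omega_x\ge\sum_n2^{-n-2}\omega_{n,x}$ and put $E_0(a)=\sum_x\omega_x(\chi_xa\chi_x)\chi_x$. Let $(v_{i,x})_{i\le k}$ be an orthonormal basis of $\cV_n\chi_x$ for $\omega_x$, padded with zeros. These operators are uniformly bounded. As $\cV_n$ is self-adjoint, its elements have at most $k$ nonzero blocks in each row and column. So the sums $v_i=\sum_xv_{i,x}$ belong to $\cV_n$, and they form an $E_0$-basis.
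\end{proof}

\begin{example}\label{ExCrossed}
Let a countable group $\Gamma$ act on a von Neumann algebra $P$. Represent $P\rtimes_r\Gamma$ regularly, and let $\cM=P'$. The relations $\sum_{g\in S}Pu_g$, for $S\subset\Gamma$ finite, generate a structure of bounded geometry whose algebra is $P\rtimes_r\Gamma$. The expectation is the usual one and $(u_g)_{g\in S}$ is a basis. The same holds for actions of countable discrete quantum groups, with the $u_g$ replaced by orthonormalized matrix coefficients. The translation action on the function algebra of the quantum group gives its quantum Cayley graphs (cf.\ \cite{Wa}).
\end{example}

\begin{example}\label{ExTensor}
If $P$ is a von Neumann algebra and $C$ is a separable unital \cstar-algebra, then $P\otimes_{\min}C$ is the algebra of a space of bounded geometry over the commutant of $P\otimes1$. Take the relations $P\otimes C_n$, for a finite-dimensional filtration $(C_n)$ of a dense $^*$-subalgebra, and slice by a faithful state.
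\end{example}

\subsection{Basic properties}\label{SecBases}
Let $x$ be an $E$-basis of $\cX$. Then $e=E(x^*x)\in M_k(P)$ is a projection, and $c\mapsto xc$ is a weak$^*$-continuous bijection $eP^k\to\cX$ with $\|c\|=\|xc\|_E\le\|xc\|\le\|x\|\|c\|$. By the Krein--Smulian theorem $\cX$ is weak$^*$-closed. Every right $P$-module map on $\cX$ has the form $xc\mapsto x'c$, so it is weak$^*$-continuous on bounded sets. A weak$^*$-closed submodule has the form $xfP^k$ for a projection $f\le e$, so it has a basis too.

On any larger module, $\Pi_\cX(\xi)=xE(x^*\xi)$ is the orthogonal projection onto $\cX$, and it is completely bounded for the operator norm. Suppose $\cX$ is also a left module over a $^*$-algebra $Q$ of operators. Then $\Pi_\cX$ is left $Q$-linear, and
\begin{equation}\label{EqTheta}
qx=x\theta(q),\quad\text{where }\theta\colon Q\to eM_k(P)e,\ \ \theta(q)=E(x^*qx),\text{ is a $^*$-homomorphism.}
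\end{equation}

From now on assume bounded geometry. We call $E$ \emph{admissible} if $E=\frac12(E_0+E')$ for some conditional expectation $E'\colon A\to P$. Every $\cV_n$ has a basis for every admissible $E$. Indeed, if $v$ is an $E_0$-basis and $e=E_0(v^*v)$, then $G=E(v^*v)\ge e/2$ is invertible in $eM_k(P)e$, and $vG^{-1/2}$ is an $E$-basis.

\begin{lemma}\label{LemCont}
Every conditional expectation $E'\colon A\to P$ is weak$^*$-continuous on equicontrolled subsets of $A$.
\end{lemma}

\begin{proof}
Let $a_\lambda\to a$ in such a set. Choose $n$ and $b_\lambda\in\cV_n$ with $\|a_\lambda-b_\lambda\|\le\eps$. Along a subnet $b_\lambda\to b\in\cV_n$, with $\|a-b\|\le\eps$ and $E'(b_\lambda)\to E'(b)$. Thus every cluster point of $E'(a_\lambda)$ is within $2\eps$ of $E'(a)$.
\end{proof}

\subsection{Isotropy}
Let $Z=\cM\cap P$ be the center. We call $D=\cM\cap A=P'\cap A$ the \emph{isotropy algebra}, and we say the isotropy is \emph{trivial} if $D=Z$. Every conditional expectation onto $P$ maps $D$ to $Z$. Fix an averaging net $(p_j)$ for $P$ and define
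\[
\Delta(a)=\lim\sum_jp_j^*ap_j\qquad(a\in A).
\]

\begin{lemma}\label{LemDelta}
The map $\Delta$ is a conditional expectation of $A$ onto $D$ which sends $\cV_n$ to $D_n=\cM\cap\cV_n$. Hence $\bigcup_nD_n$ is dense in $D$.
\end{lemma}

\begin{proof}
The averaging maps are unital and completely positive, fix $D$, and preserve each $\cV_n$. So the averages of $a\in A$ form an equicontrolled set, and $\Delta(a)\in A$. For $c\in A$, apply Theorem \ref{ThmCS} to $\phi(p)=E_0(apc)$. By Lemma \ref{LemCont} it gives $E_0(\Delta(a)pc)=pE_0(\Delta(a)c)$. Taking $c=(\Delta(a)p-p\Delta(a))^*$ and using faithfulness, we see that $\Delta(a)$ commutes with $p$.
\end{proof}

The next lemma provides enough expectations to detect the norm on $D$.

\begin{lemma}\label{LemIso}
The following hold.
\begin{enumerate}
\item Each $D_n$ has a finite $E_0$-basis as a $Z$-module.
\item For each self-adjoint $h\in D$ there is a conditional expectation $E'\colon A\to P$ with $E'(h)\le h$.
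\item If $J$ is a proper closed ideal of $D$, there are a conditional expectation $E'\colon A\to P$ and a character $\chi$ of $Z$ such that $\chi\circ E'$ vanishes on $J$.
\item If $S\subset D_+$ is equicontrolled and $\eps>0$, there are an admissible $E$ and a constant $C$ such that $h\le CE(h)+\eps$ for all $h\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A weak$^*$-closed $Z$-submodule of $D_n$ contains an element $d$ such that $E_0(d^*d)$ is a projection supporting the whole submodule. To find it, sum a maximal family of elements whose inner squares are nonzero orthogonal projections. Applying this to successive orthogonal complements gives pairwise orthogonal $d_1,d_2,\ldots\in D_n$ for which $z_i=E_0(d_i^*d_i)$ is a decreasing sequence of projections. It suffices to show that $z_N=0$ for some $N$.

Let $v$ be a basis of $\cV_n$ and write $d_i=vc_i$ with $c_i=E_0(v^*d_i)$. Then $c_i^*c_j=\delta_{ij}z_i$, so $\sum_{i\le N}d_id_i^*\le vv^*$. For $i\le N$ and any nonzero projection $z\le z_N$ in $Z$ we have $1\le\|zd_i^*\|\le\|v\|\,\|zE_0(d_id_i^*)\|^{1/2}$. Hence $E_0(d_id_i^*)\ge\|v\|^{-2}z_N$. If $z_N\ne0$, it follows that $N\le\|v\|^4$.

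(2) The self-adjoint elements of $Z$ below $h$ form a directed set; let $c\le h$ be its supremum. Fix $\eps>0$ and a nonzero projection $z_0\in Z$. By maximality of $c$, the negative part $g$ of $z_0(h-c-\eps)$ is nonzero. So $E_0(g^2)$ is invertible on some nonzero projection $z\le z_0$ of $Z$. The map $a\mapsto zE_0(g^2)^{-1}E_0(gag)$ is completely positive and $P$-bimodular. It sends $1$ to $z$, and $h$ to an element below $z(c+\eps)$. Summing over a maximal orthogonal family of such $z$ gives an expectation $E_\eps$ with $E_\eps(h)\le c+\eps$. Let $E'$ be a point-weak$^*$ cluster point as $\eps\to0$.

(3) Let $\omega$ be a pure state of $D$ vanishing on $J$. Its restriction $\chi$ to $Z$ is a character. By (1) and Lemma \ref{LemDelta}, the quotient $D_\chi$ of $D$ by the closed ideal generated by $\ker\chi$ is separable. Choose $h\in J_+$ whose image is strictly positive in the image of $J$, and take $E'$ from (2). Then $0\le\chi(E'(h))=\omega(E'(h))\le\omega(h)=0$. The state $\chi\circ E'$ factors through $D_\chi$, so it vanishes on $J$.

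(4) By Lemma \ref{LemDelta}, $S$ is uniformly approximated by a bounded subset of some $D_n$. Expand in the basis from (1) and approximate the coefficients by step functions. This gives self-adjoint $h_1,\dots,h_N\in D$ such that each $h\in S$ is within $\eps/2$ of $\sum_iz_ih_i$, for some projections $z_i\in Z$ with sum $1$. By (2), applied to $-h_i$, there are expectations $E_i$ with $h_i\le E_i(h_i)$. Then
\[
h\le\sum_iz_iE_i(h_i)+\eps/2\le\sum_iz_iE_i(h)+\eps\le\sum_iE_i(h)+\eps.
\]
Take $E=\frac12E_0+\frac1{2N}\sum_iE_i$ and $C=2N$.
\end{proof}

\section{Von Neumann subalgebras of quantum uniform Roe algebras}\label{SecUniform}

Bounded geometry is not needed in this section.

\begin{theorem}\label{ThmUniform}
Let $(\cM,\sV)$ be metrizable, let $Q$ be a von Neumann algebra, and let $\pi\colon Q\to\cstu(\cM,\sV)$ be a $^*$-homomorphism. Suppose that $\pi$ is normal or that $Q$ is abelian. Then the columns $(\pi(q_j))_j$, where $(q_j)_j$ ranges over all contractive columns over $Q$, form an equicontrolled set.
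\end{theorem}

We will deduce this from the following statement.

\begin{theorem}\label{ThmDer}
Let $Q$ be a von Neumann algebra and $\pi\colon Q\to\cB(H)$ a $^*$-homomorphism, and suppose that $\pi$ is normal or that $Q$ is abelian. Let $T_n\in\cB(H)$ be contractions, and put $\delta_n(x)=[T_n,\pi(x)]$. If $\|\delta_n(x)\|\to0$ for every $x\in Q$, then $\|\delta_n\|\to0$.
\end{theorem}

\subsection{Pointwise and uniform convergence of derivations}
The proof follows the scheme used for derivations into the compact operators by B.~Johnson and S.~Parrott \cite{JP} and by Popa \cite{Po87}; see also \cite{GP}. In particular, the use of powers of a perturbed unitary in type $\mathrm{II}_1$ is Popa's idea. Here we choose the perturbation at random. That case could be shortened by using the recently announced solution of Kadison's similarity problem \cite{OAI}, on which we do not rely.

\begin{proof}[Proof of Theorem \ref{ThmDer}]
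We suppress $\pi$ from the notation, and begin with an observation:
\begin{equation}\label{EqHump}
\begin{gathered}
\text{if $e_i\in Q$ are orthogonal projections, $x_i\in e_iQe_i$ are contractions,}\\
\text{and $n_i\to\infty$, then $\|\delta_{n_i}(x_i)\|\to0$.}
\end{gathered}
\end{equation}
Indeed, let $\varphi_i$ be a functional of norm one that norms $\delta_{n_i}(x_i)$. Apply Phillips's lemma to $\mu_i(S)=\varphi_i(\delta_{n_i}(\sum_{j\in S}x_j))$, where the sum is taken in $Q$.

\smallskip
\textit{Abelian algebras.} For a projection $e$, let $c(e)=\limsup_n\sup_{f\le e}\|\delta_n(f)\|$, where $f$ ranges over projections. If $e=e'+e''$ and $f\le e$, then
\[
\delta_n(f)=e'\delta_n(fe')e'+e''\delta_n(fe'')e''+o(1)
\]
uniformly in $f$. So $c(e)=\max\{c(e'),c(e'')\}$. Suppose that $c=c(1)>0$. Given $e$ with $c(e)=c$, there are arbitrarily large $n$ and projections $f\le e$ with $\|\delta_n(f)\|>2c/3$ and $\|\delta_n(e)\|<c/6$. Both $\delta_n(f)$ and $\delta_n(e-f)$ then have norm greater than $c/2$. One of $f$ and $e-f$ still has $c(\cdot)=c$; continue inside it and set the other aside. The projections set aside contradict \eqref{EqHump}. So $c=0$, and the spectral theorem gives $\|\delta_n\|\to0$.

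Now let $\pi$ be normal, and replace $Q$ by its image. Since $T_n$ asymptotically commutes with each central projection, we may compress and assume that $Q$ is unital on $H$ and of one of the following three kinds.

\smallskip
\textit{Finite type $\mathrm{I}$.} Write $Q=\prod_kM_k(Z_k)$ with $Z_k$ abelian. Let $G$ be the group generated by the diagonal unitaries and by the unitary $s$ which is the cyclic shift in every summand. It is solvable, it generates $Q$, and its elements have the form $us^m$ with $u$ diagonal. By the abelian case, $\delta_n\to0$ uniformly on $G$. Averaging $T_n$ with an invariant mean on $G$ shows that $d(T_n,Q')\to0$.

\smallskip
\textit{Properly infinite algebras.} Let $s_i\in Q$ be isometries with orthogonal ranges. If $\limsup\|\delta_n\|>c>0$, choose $n_i\to\infty$ and contractions $y_i$ with $\|\delta_{n_i}(y_i)\|>c$ and $\|\delta_{n_i}(s_i)\|,\|\delta_{n_i}(s_i^*)\|<c/4$. Then $x_i=s_iy_is_i^*$ contradicts \eqref{EqHump}.

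\smallskip
\textit{Type $\mathrm{II}_1$.} Let $\ctr$ be the center-valued trace, and let $\rk(x)$ be the norm of $\ctr$ applied to the left (equivalently, right) support of $x$.

\begin{claim}\label{ClaimSmall}
For every $\eps>0$ there is $t>0$ such that, for all large $n$, we have $\|\delta_n(x)\|\le\eps$ for all contractions $x$ with $\rk(x)\le t$.
\end{claim}

\begin{proof}
Suppose not. We construct a counterexample to \eqref{EqHump} with $\ctr(e_i)\le2^{-i-1}$. Given $e=e_1+\dots+e_{i-1}$, take $w\in Q$ with $w^*w=e$ and $ww^*\le1-e$. Every $x\in Q$ is the sum of the four terms $a^*(axb^*)b$ with $a,b\in\{1-e,w\}$. Choose a large $n_i$ for which $\delta_{n_i}$ is very small on $1-e$, $w$, and $w^*$, together with a contraction $x$ such that $\rk(x)\le2^{-i-2}$ and $\|\delta_{n_i}(x)\|>\eps$. One of the four elements $x_i=axb^*$ has $\|\delta_{n_i}(x_i)\|\ge\eps/5$. Let $e_i\le1-e$ be the join of its left and right supports.
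\end{proof}

Fix $\eps>0$ and take $t$ from the claim. Choose integers $r,L$, a number $\eta>0$, and an integer $N$, in this order, so that
\[
8/r\le t,\qquad L\ge r,\quad 4r/\sqrt L\le\eps,\qquad 2L^{3/2}\sqrt{L!}\,\eta\le\eps,\qquad 4Lr^3r!/N\le\eps^2,
\]
and so that $1/N$ works in the claim for $\eta/2$. Fix projections $e_1,\dots,e_N$ with sum $1$ and $\ctr(e_i)=1/N$. For large $n$, the contraction $T=\sum_ie_iT_ne_i$ is within $\min\{\eps,\eta\}/4$ of $T_n$. Then $\delta=[T,\cdot\,]$ vanishes on the $e_i$, is bounded by $2\eps$ on contractions of rank at most $t$, and is bounded by $\eta$ on those of rank at most $1/N$. It suffices to prove that $\|\delta(v)\xi\|\le8\eps$ for every unitary $v\in Q$ and unit vector $\xi$.

Let $\zeta_1,\dots,\zeta_N$ be independent and uniformly distributed on the $(L+1)$st roots of unity. Put
\[
u=\sum_i\zeta_ie_i,\qquad h=uv,\qquad S=v^*\delta(v)=-\delta(v^*)v,
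\]
so that $\delta(h)=hS$. Write $\|\cdot\|_2$ for the $L^2$-norm of a random vector. For $1\le k\le L$, monomials $\zeta_{\mathbf i}=\zeta_{i_1}\cdots\zeta_{i_k}$ are orthogonal unless their indices agree up to order. Hence
\begin{equation}\label{EqChaos}
\bE\Big|\sum_{\mathbf i}\zeta_{\mathbf i}c_{\mathbf i}\Big|^2\le k!\sum_{\mathbf i}|c_{\mathbf i}|^2
\end{equation}
for coefficients in a Hilbert space or in the center of $Q$, and likewise for the conjugate monomials. We have $h^k=\sum_{\mathbf i}\zeta_{\mathbf i}w_{\mathbf i}$, where $w_{\mathbf i}=e_{i_1}v\cdots e_{i_k}v$ and $\sum_{\mathbf i}w_{\mathbf i}^*w_{\mathbf i}=1$. Since $\|Se_i\|=\|\delta(ve_i)\|\le\eta$, \eqref{EqChaos} gives $\|Sh^k\xi\|_2\le\sqrt{k!}\,\eta$. Since $\|Sv^*e_i\|=\|\delta(v^*e_i)\|\le\eta$, it also gives $\|Sh^{-k}\xi\|_2\le\sqrt{k!}\,\eta$. By the Leibniz rule,
\[
\delta(h^k)=h^kS+\sum_{j=1}^{k-1}h^{k-j}Sh^j,\qquad\delta(h^{-k})=-\sum_{j=1}^{k}h^{j-k}Sh^{-j}.
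\]
Therefore $F=L^{-1/2}\sum_{k=1}^Lh^k$ satisfies $\|\delta(F)\xi-FS\xi\|_2\le\eps/2$ and $\|\delta(h^{-L}F)\xi\|_2\le\eps/2$. Moreover $\bE h^k=0$ for $0<|k|\le L$, so $\bE F^*F=1$. From $\delta(h^{-L}F)=\delta(h^{-L})F+h^{-L}\delta(F)$ we obtain
\begin{equation}\label{EqKey}
\|\delta(v)\xi\|=\|FS\xi\|_2\le\|\delta(h^{-L})F\xi\|_2+\eps.
\end{equation}

It remains to see that $F$ is concentrated on a projection of small rank. Let $f$ be the spectral projection of $h$ for $\{\lambda:|1-\lambda|\le1/(2r)\}$. Summing a geometric series gives $\|(1-f)F\|\le4r/\sqrt L\le\eps$. Also $f\le4|r^{-1}\sum_{k=0}^{r-1}h^k|^2$. Let $z$ be the spectral projection of $\sum_{0<k<r}|\ctr(h^k)|^2$ for $(r^{-2},\infty)$, and put $f'=f(1-z)$. Then $\rk(f')\le8/r\le t$, so
\[
\|\delta(h^{-L})f'\|\le\|\delta(h^{-L}f')\|+\|\delta(f')\|\le4\eps.
\]
By the Cauchy--Schwarz inequality, $|\ctr(w_{\mathbf i})|^2\le\ctr(w_{\mathbf i}^*w_{\mathbf i})/N$. So \eqref{EqChaos} gives $\bE|\ctr(h^k)|^2\le k!/N$, whence $\bE z\le r^3r!/N$. As $z$ is central and $\|F\|\le\sqrt L$, we get $\|zF\xi\|_2\le\eps/2$. Writing $1=f'+(1-f)+fz$ now yields $\|\delta(h^{-L})F\xi\|_2\le4\eps+2\eps+\eps$. Together with \eqref{EqKey}, this finishes the proof.
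\end{proof}

\subsection{From derivations to approximability}

\begin{proof}[Proof of Theorem \ref{ThmUniform}]
Suppose there is $\eps>0$ such that for each $n\ge1$ some contractive column $(q_j)$ has $d((\pi(q_j))_j,\cV_n)>\eps$. Let all operators act on $H\otimes\ell_2$. Since $\cV_n$ is weak$^*$-closed, the Hahn--Banach theorem gives a unit vector $\xi$ and vectors $\eta_j\perp\cV_n\xi$ such that
\[
\sum_j\|\eta_j\|^2\le1\quad\text{and}\quad\Big|\sum_j\langle\pi(q_j)\xi,\eta_j\rangle\Big|>\eps.
\]
Let $f_t$ be the projection onto the closure of $\cV_t\xi$, and set $T_n=\frac1n\sum_{t=0}^{n-1}(1-f_t)$. Then $T_n\xi=0$ and $T_n\eta_j=\eta_j$. So $\delta_n=[T_n,\pi(\cdot)]$ satisfies $\sum_j\|\delta_n(q_j)\xi\|^2>\eps^2$.

With respect to the eigenspaces of $T_n$ for the eigenvalues $0,\frac1n,\dots,1$, an element $a\in\cV_r$ is a band matrix with at most $r$ diagonals on each side of the main one. Hence $\|[T_n,a]\|\le r(r+1)\|a\|/n$. By density $\|[T_n,a]\|\to0$ for all $a\in\cstu(\cM,\sV)$, and Theorem \ref{ThmDer} gives $\|\delta_n\|\to0$.

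Finally we pass to columns, as in \cite{Ch82}. Let $\varphi,\psi$ be the states given by the little Grothendieck inequality for $x\mapsto\delta_n(x)\xi$. The polar decomposition $q=w|q|$ gives $\delta_n(q)\xi=\delta_n(w)\pi(|q|)\xi+\pi(w)\delta_n(|q|)\xi$, so
\[
\|\delta_n(q)\xi\|^2\le2\|\delta_n\|^2\big(\|\pi(q)\xi\|^2+\varphi(q^*q)+\psi(q^*q)\big).
\]
Summing over the column gives $\eps^2<6\|\delta_n\|^2$ for every $n$, a contradiction.
\end{proof}

\section{Rigidity}\label{SecRigid}

Let $(\cM\subset\cB(H),\sV)$ and $(\cN\subset\cB(K),\sW)$ be metrizable, with filtrations $(\cV_n)$ and $(\cW_n)$. For the rest of the paper we write
\[
P=\cM',\qquad Q=\cN',\qquad A=\cstu(\cM,\sV),\qquad B=\cstu(\cN,\sW).
\]

\subsection{Coarse equivalences as quantum relations}
Coarse equivalence is defined in \cite[Section 6]{BES} through unital homomorphisms in both directions. No rigidity theorem can produce these. The algebras $\C$ and $M_2(\C)$, acting on $\C^2$ with their maximal structures, have the same quantum uniform Roe algebra, but there is no unital homomorphism $M_2(\C)\to\C$. We therefore quantize the graph of a coarse equivalence.

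\begin{definition}
A \emph{quantum relation from $\cM$ to $\cN$} is a weak$^*$-closed $Q$--$P$ bimodule $\cX\subset\cB(H,K)$. It has \emph{finite degree} if it is finitely generated as a left $Q$-module and as a right $P$-module. It is \emph{full} if $\cX^*\cX$ and $\cX\cX^*$ contain invertible operators. A full relation is called
\begin{enumerate}
\item a \emph{coarse equivalence} if $\cX\cV_n\cX^*$ and $\cX^*\cW_n\cX$ are controlled for every $n$;
\item an \emph{approximate coarse equivalence} if, for every $n$, the sets $\{\xi v\eta^*\}$ and $\{\xi^*w\eta\}$ are equicontrolled, where $\xi,\eta\in\cX$, $v\in\cV_n$, and $w\in\cW_n$ range over contractions.
\end{enumerate}
\end{definition}

In either case the closure of $B\cX A$ is a $B$--$A$ imprimitivity bimodule, so $A$ and $B$ are Morita equivalent. The main theorem is the converse.

\begin{theorem}\label{ThmMain}
Suppose that $(\cM,\sV)$ and $(\cN,\sW)$ have bounded geometry, and let $\cE$ be any $B$--$A$ imprimitivity bimodule.
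\begin{enumerate}
\item On the Hilbert space $\cE\otimes_AH$, the algebra $Q$ acts normally and each $\cW_n$ is weak$^*$-closed. We may thus take $K=\cE\otimes_AH$, so that $\cE\subset\cB(H,K)$, without changing $Q$, $B$, or the bimodules $\cW_n$.
\item For every finite set $S\subset\cE$ and $\eps>0$, there is an approximate coarse equivalence $\cX\subset\cE$ of finite degree with $d(\xi,\cX)<\eps$ for all $\xi\in S$.
\item There is a projection $e\in M_k(P)$ of central support $1$ such that $Q$ is isomorphic to a subalgebra of finite index in $eM_k(P)e$.
\end{enumerate}
\end{theorem}

Finite index means that there is a conditional expectation with a finite quasi-basis. The change of Hilbert space in (1) replaces $\cN$ by a Morita equivalent algebra. It is needed because isomorphisms need not be spatial \cite[Section 5.3]{BES}. If $B=uAu^*$ for a unitary $u\colon H\to K$, then no change is needed: with $\cE=uA$, the theorem says that $u$ is a norm limit of operators belonging to approximate coarse equivalences of finite degree.

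In the proof we use operator notation for the inner products of $\cE$. Since $A$ and $B$ are unital, we can fix a row $a=(a_1,\dots,a_r)$ and a column $b=(b_1,\dots,b_s)$ over $\cE$ with $aa^*=1_B$ and $b^*b=1_A$. The expectations defining bounded geometry are denoted by $E_0\colon A\to P$ and $F_0\colon B\to Q$.

\subsection{Automatic normality}

\begin{proof}[Proof of Theorem \ref{ThmMain}(1)]
The representation of $B$ on $\cE\otimes_AH$ is equivalent to $\pi(y)=a^*ya$, which maps $B$ isomorphically onto the corner $\pi(1)M_r(A)\pi(1)$. Let $(q_i)$ be orthogonal projections in $Q$ with sum $q$. By the abelian case of Theorem \ref{ThmUniform}, the finite sums of the $\pi(q_i)$ form an equicontrolled set. So their weak$^*$ limit lies in $M_r(A)$. Being dominated by $\pi(q)$, it equals $\pi(q')$ for a projection $q'\le q$ in $B$. As $q'\ge q_i$ for all $i$, we have $q'=q$. Thus $\pi|_Q$ is completely additive, hence normal. The $\cW_n$ still have bases in the new representation, so they are weak$^*$-closed by Section \ref{SecBases}.
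\end{proof}

From now on $K=\cE\otimes_AH$. The situation is then symmetric: the two spaces may be exchanged, with $\cE^*$ in place of $\cE$.

\begin{lemma}\label{LemTight}
Let $\xi,\eta\in\cE$, and let $(q_j)$ and $(p_j)$ range over the contractive columns over $Q$ and $P$.
\begin{enumerate}
\item The columns $(\eta^*q_j\xi)_j$ are equicontrolled for $\sV$, and the columns $(\xi p_j\eta^*)_j$ are equicontrolled for $\sW$.
\item Let $\Sigma(\xi)$ be the weak$^*$ closure of the set of sums $\sum_jq_j^*\xi p_j$. Then $\eta^*\Sigma(\xi)$ and $\Sigma(\xi)\eta^*$ are equicontrolled, and $\Sigma(\xi)\subset\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\eta^*q\xi=(\eta^*a)\pi(q)(a^*\xi)$, so the first half of (1) follows from Theorem \ref{ThmUniform}. The second half is symmetric. For (2), note that $\sum_j\eta^*q_j^*\xi p_j=\sum_j(\xi^*q_j\eta)^*p_j$, and that a row over $\cV_n$ times a column over $P$ lies in $\cV_n$. The argument for $\Sigma(\xi)\eta^*$ is similar. Finally, each $\zeta\in\Sigma(\xi)$ equals $\sum_ia_i(a_i^*\zeta)$ with $a_i^*\zeta\in A$.
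\end{proof}

\subsection{Construction of bimodules}
In what follows, a \emph{bimodule} is a $Q$--$P$ sub-bimodule of $\cE$, not necessarily closed.

\begin{proposition}\label{PropAverage}
Let $E\colon A\to P$ be admissible, $S\subset\cE$ finite, and $\eps>0$. There is a bimodule $\cX$ with an $E$-basis such that $\|\xi-\Pi_\cX\xi\|_E\le\eps$ for all $\xi\in S$.
\end{proposition}

\begin{proof}
Let $\cH$ be the Hilbert $P$-module obtained by completing $\cE$ in $\|\cdot\|_E$. The algebra $Q$ acts on it by adjointable operators. Taking projections with respect to $E$, define
\[
\Pi_n(\xi)=\sum_ia_i\Pi_{\cV_n}(a_i^*\xi)=\sum_tz_tE(z_t^*\xi).
\]
Here the $z_t$ are the finitely many products of the $a_i$ with the elements of an $E$-basis of $\cV_n$. This is a positive finite rank contraction on $\cH$. For any column $(\xi_j)$ over $\cE$ we have
\begin{equation}\label{EqPi}
\Big\|\sum_j\langle\xi_j,(1-\Pi_n)\xi_j\rangle\Big\|\le\sum_id\big((a_i^*\xi_j)_j,\cV_n\big)^2,
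\end{equation}
because $\langle\xi,(1-\Pi_n)\xi\rangle$ is the sum of the inner squares of the elements $(1-\Pi_{\cV_n})(a_i^*\xi)$. By Lemma \ref{LemTight}(1), we can fix $n$ so that
\begin{equation}\label{EqChoice}
\sum_j\langle q_j\xi,(1-\Pi_n)q_j\xi\rangle\le\eps^2/2
\end{equation}
for all $\xi\in S$ and all contractive columns $(q_j)$ over $Q$.

Let $(m_j)$ be an averaging net for $Q$. For $\xi\in\cE$, define $\Psi(\xi)$ as the weak$^*$ limit of
\[
\sum_jm_j^*\Pi_n(m_j\xi)=\sum_t\sum_jm_j^*z_tE(z_t^*m_j\xi).
\]
Each column $(E(z_t^*m_j\xi))_j$ has norm at most $\|\xi\|_E$. So these averages, and their limit, lie in $\|\xi\|_E\,\Sigma$, where $\Sigma=\sum_t\Sigma(z_t)$ is a weak$^*$-compact subset of $\cE$. By Lemmas \ref{LemCont} and \ref{LemTight}(2), the maps $E(\eta^*\,\cdot\,)$ and $F_0(\,\cdot\,\eta^*)$ are weak$^*$-continuous on $\Sigma$ for each $\eta\in\cE$. We deduce three properties of $\Psi$.

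First, $\langle\eta,\Psi\xi\rangle=\lim\sum_j\langle m_j\eta,\Pi_nm_j\xi\rangle$. Thus $\Psi$ extends to a positive contraction on $\cH$, and $\langle\xi,(1-\Psi)\xi\rangle\le\eps^2/2$ for $\xi\in S$ by \eqref{EqChoice}.

Second, $\Psi$ maps the unit ball of $\cH$ into $\Sigma$. In particular $\Psi(\cH)\subset\cE$. By \eqref{EqPi} and Lemma \ref{LemTight}(2), $\|(1-\Pi_m)\Psi\|\to0$ as $m\to\infty$. So $\Psi$ belongs to the algebra $\cK(\cH)$ of compact module operators.

Third, $\Psi$ commutes with $Q$. Indeed, Theorem \ref{ThmCS}, applied to the completely bounded map $\phi(q)=F_0(\Pi_n(q\xi)\eta^*)$, gives $F_0(\Psi(q\xi)\eta^*)=F_0(q\Psi(\xi)\eta^*)$. Take $\eta=\Psi(q\xi)-q\Psi(\xi)$ and use that $F_0$ is faithful.

The adjointable operators on the self-dual completion of $\cH$ form a von Neumann algebra \cite{Pa}. In it, $\cK(\cH)T\cK(\cH)\subset\cK(\cH)$ for every $T$, as one checks on rank one operators. Hence $g(\Psi)\in\cK(\cH)$ for every bounded Borel function $g$ vanishing near $0$. Let $f$ be the spectral projection of $\Psi$ for $[\frac12,1]$, and let $\cX=f\cH$. Since $f=\Psi g(\Psi)$ for such a $g$, we have $\cX\subset\Psi(\cH)\subset\cE$. The projection $f$ commutes with $Q$, so $\cX$ is a bimodule. It is compact, so $\cX$ has a finite basis. The required estimate follows from $1-f\le2(1-\Psi)$.
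\end{proof}

\subsection{Density in norm}
The norm $\|\cdot\|_E$ is much weaker than the operator norm. We close the gap by letting $E$ vary.

\begin{proposition}\label{PropIdeal}
Let $\cX$ range over the bimodules which have a basis for some admissible expectation. Then the spaces $\cW_n\cX\cV_n$ span a norm-dense subspace of $\cE$.
\end{proposition}

\begin{proof}
We first show, for such an $\cX$ and $\xi\in\cX$, that
\begin{equation}\label{EqDelta}
\Delta(\xi^*\xi)\in\overline{\cX^*\cX}^{\,\|\cdot\|}.
\end{equation}
Fix $\eps>0$. By Lemma \ref{LemTight}(1) there is $n$ such that, for each contractive column $(p_j)$ over $P$, the column with entries $\xi p_j=\sum_i(\xi p_jb_i^*)b_i$ is within $\eps$ of a column with entries $\sum_ic_{ji}b_i$, where $(c_{ji})$ is a matrix over $\cW_n$ of uniformly bounded norm. Let $(w_t)$ be an $F_0$-basis of $\cW_n$. As $\cW_n$ is self-adjoint, $c_{ji}=\sum_tF_0(c_{ji}w_t)w_t^*$. Now apply the left $Q$-linear map $\Pi_\cX$, which fixes $\xi p_j$. We find that $(\xi p_j)_j$ is within $\eps\|\Pi_\cX\|_{cb}$ of $cy$, where $y=(\Pi_\cX(w_t^*b_i))_{t,i}$ is a fixed column over $\cX$ and $c$ is a matrix over $Q$ of norm at most a constant $C$. So all the sums $\sum_jp_j^*\xi^*\xi p_j$ are within $O(\eps)$ of the weak$^*$-compact subset
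\[
\{y^*c'y:\ c'\text{ a matrix over }Q,\ \|c'\|\le C^2\}
\]
of $\cX^*\cX$. The implied constant depends only on $\xi$ and $\Pi_\cX$. This proves \eqref{EqDelta}.

Let $J$ be the closed ideal of $A$ generated by all the spaces $\cX^*\cX$, and suppose that $J\ne A$. By Lemma \ref{LemIso}(3), there are $E'$ and $\chi$ such that $\chi\circ E'$ vanishes on $J\cap D$. Apply Proposition \ref{PropAverage} with $E=\frac12(E_0+E')$. It gives a bimodule $\cX$ and elements $\xi_i\in\cX$ with $\sum_i\|b_i-\xi_i\|_E^2\le\frac18$. Since $E'\le2E$ and
\[
1=\sum_ib_i^*b_i\le2\sum_i\xi_i^*\xi_i+2\sum_i(b_i-\xi_i)^*(b_i-\xi_i),
\]
we have $E'(\sum_i\xi_i^*\xi_i)\ge\frac14$. By Lemma \ref{LemCont}, $d=\Delta(\sum_i\xi_i^*\xi_i)$ also satisfies $E'(d)\ge\frac14$. But $d\in J\cap D$ by \eqref{EqDelta}, a contradiction.

So $J=A$. The closed span $\cE_1$ of the spaces $\cW_n\cX\cV_n$ is a $B$--$A$ sub-bimodule, and $\cE_1^*\cE_1$ is dense in $A$. Hence $\cE\cE_1^*\cE_1\subset\cE_1$ is dense in $\cE$.
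\end{proof}

\begin{definition}
A bimodule $\cX$ is \emph{right finite} if $\cX=xP^k$ for a row $x$ satisfying $qx=x\theta(q)$, where $\theta\colon Q\to M_k(P)$ is a $^*$-homomorphism. It is \emph{left finite} if $\cX=Q^ly$ for a column $y$ satisfying $yp=\sigma(p)y$, where $\sigma\colon P\to M_l(Q)$ is a $^*$-homomorphism. It is \emph{bifinite} if it is both.
\end{definition}

We use the same terms for $P$--$P$, $Q$--$Q$, and $P$--$Q$ bimodules. Each of these properties passes to finite sums, to products (compose the homomorphisms), and to images under bimodule maps. Taking adjoints exchanges left and right. By \eqref{EqTheta}, a bimodule with a basis is right finite. In particular, $\cV_n$ and $\cW_n$ are bifinite.

\begin{proposition}\label{PropClosed}
Every finite subset of $\cE$ can be approximated in norm by elements of a single bifinite bimodule which has a basis for some admissible expectation.
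\end{proposition}

\begin{proof}
By Proposition \ref{PropIdeal}, the right finite bimodules have dense union. By symmetry, so do the left finite ones. Let $\cX$ be a bimodule with an $E$-basis $x$, and choose a left finite $\cY$ containing elements $x_i'$ close to the $x_i$. The map $\xi\mapsto\sum_i\Pi_\cX(x_i')E(x_i^*\xi)$ is close to the identity of $\cX$, so it is onto. Thus $\cX=\Pi_\cX(\cY)$ is left finite. Using Proposition \ref{PropIdeal} again, we conclude that the bifinite bimodules, which form a directed family, have dense union.

It remains to approximate a given bifinite bimodule $\cX=xP^k=Q^ly$ by one with a basis. Write $y_j=xc_j$ with $c_j\in P^k$. The elements $\sum_jc_j^*f^*x^*xfc_j$, for contractions $f\in M_k(P)$, form an equicontrolled set. Given $\eps>0$, apply Lemma \ref{LemIso}(4) to those that lie in $D$, obtaining $E$ and $C$.

The matrix $G=E(x^*x)$ commutes with $\theta(Q)$. Let $f$ be its spectral projection for $[0,\delta]$, where $\delta>0$. If $xc=0$, then $Gc=0$ and $xfc=xc=0$. So $\Phi(xc)=xfc$ is a well-defined bimodule map on $\cX$. The column $y'=\Phi(y)$ satisfies $y'p=\sigma(p)y'$, and therefore $y'^*y'=\sum_jc_j^*fx^*xfc_j$ commutes with $P$. It follows that
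\[
y'^*y'\le CE(y'^*y')+\eps\le C\delta\sum_jc_j^*c_j+\eps\le2\eps
\]
for small $\delta$. The bimodule $\cX_0=(1-\Phi)(\cX)$ is bifinite and has the $E$-basis $x(1-f)G^{-1/2}$. Each element $cy$ of $\cX$, with $c\in Q^l$, is within $\|c\|\sqrt{2\eps}$ of $c(y-y')\in\cX_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(2) and (3)]
Add the $a_i$ and $b_i$ to $S$, and let $\cX=xP^k=Q^ly$ be given by Proposition \ref{PropClosed}, with $x$ an $E$-basis. It is weak$^*$-closed and has finite degree. It is full if the approximation is good enough, since $aa^*=1$ and $b^*b=1$.

Let $\xi,\eta\in\cX$ and $v\in\cV_n$ be contractions, and let $(v_t)$ be a basis of $\cV_n$. Expanding in the bases gives $\xi v\eta^*=\sum_{i,t,j}x_iv_tp_{itj}x_j^*$, with uniformly bounded $p_{itj}\in P$. These elements are equicontrolled by Lemma \ref{LemTight}(1). By the open mapping theorem, contractions in $\cX$ also have uniformly bounded coefficients with respect to $y$. So the symmetric argument applies to $\xi^*w\eta$, and (2) is proved.

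For (3), let $e=E(x^*x)$ and let $\theta$ be as in \eqref{EqTheta}. Fullness implies that $\theta$ is injective and that $e$ has central support $1$. We identify $eM_k(P)e$ with the adjointable operators on $\cX$, and we use the standard construction of an expectation from a two-sided Hilbert bimodule \cite{KaW}.

The weak$^*$-closed left module $\{c\in Q^l:cy=0\}$ has the form $Q^l(1-g)$ for a projection $g$. It is invariant under $\sigma(P)$, so $g$ commutes with $\sigma(P)$. Hence ${}_Q\langle cy,c'y\rangle=cgc'^*$ is a left inner product on $\cX$ for which $y$ is a basis and $P$ acts adjointably. The map $\tau(T)=\sum_i{}_Q\langle Tx_i,x_i\rangle$ sends the rank one operator $|\xi\rangle\langle\eta|$ to ${}_Q\langle\xi,\eta\rangle$. So $\tau$ is positive and $Q$-bimodular, and $\tau(1)$ is central.

If $z\in Q$ is a nonzero central projection, then $E(x^*zx)=\theta(z)$ has norm one, so $\|zx_i\|_E\ge k^{-1/2}$ for some $i$. The two inner product norms on $\cX$ are equivalent by the open mapping theorem. Thus $\|z\tau(1)\|$ is bounded below, and $\tau(1)$ is invertible. The operators $u_{ji}=|y_j\rangle\langle x_i|$ satisfy $T=\sum_{i,j}\theta(\tau(Tu_{ji}^*))u_{ji}$ for all $T$. Therefore $T\mapsto\theta(\tau(1)^{-1}\tau(T))$ is a conditional expectation with a finite quasi-basis.
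\end{proof}

Examples \ref{ExCrossed} and \ref{ExTensor} now give a statement in which no coarse geometry appears.

\begin{corollary}
Let $P$ and $Q$ be von Neumann algebras. Suppose that $P\rtimes_r\Gamma$ and $Q\rtimes_r\Lambda$ are Morita equivalent for some actions of countable groups, or that $P\otimes_{\min}C$ and $Q\otimes_{\min}C'$ are Morita equivalent for some separable unital \cstar-algebras $C$ and $C'$. Then $Q$ is isomorphic to a subalgebra of finite index in $eM_k(P)e$, for some projection $e$ of central support $1$.\qed
\end{corollary}

\section{Exact rigidity}\label{SecExact}

\subsection{Classical spaces}
We first check that Theorem \ref{ThmMain} contains the following theorem of \cite{BBFKVW}.

\begin{corollary}
Uniformly locally finite metric spaces $X$ and $Y$ with Morita equivalent uniform Roe algebras are coarsely equivalent.
\end{corollary}

\begin{proof}
Take $\cX$ from Theorem \ref{ThmMain}, and let $R=\{(y,x):\chi_y\cX\chi_x\ne0\}$. By fullness and normality, $R$ projects onto $X$ and onto $Y$. Let $(y,x),(y',x')\in R$ with $d(x,x')\le n$, and choose $\xi\in\chi_y\cX\chi_x$ and $\eta\in\chi_{y'}\cX\chi_{x'}$ of norm one. Then $\xi^*\xi=\chi_x$ and $\eta^*\eta=\chi_{x'}$. So if $e_{xx'}\in\cV_n$ is the matrix unit, $\xi e_{xx'}\eta^*$ is an element of $\chi_yB\chi_{y'}$ of norm one. It is within $\frac12$ of $\cW_m$, where $m$ depends only on $n$, and this forces $d(y,y')\le m$. The same holds with $X$ and $Y$ exchanged, so any function $f$ with $(f(x),x)\in R$ is a coarse equivalence.
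\end{proof}

\subsection{Spaces over factors}

\begin{theorem}\label{ThmFactor}
In Theorem \ref{ThmMain}, suppose that $\cM$ and $\cN$ are factors and that both spaces have trivial isotropy. Then the relation $\cX$ can be taken to be a coarse equivalence, with $1\in\cX^*\cX$ and $1\in\cX\cX^*$.
\end{theorem}

The hypotheses say that $P'\cap A=\C$ and $Q'\cap B=\C$. We need a version of the multiplicity bound of M.~Izumi, R.~Longo, and Popa \cite{ILP}. Write $\Hom$ for the space of bimodule maps.

\begin{lemma}\label{LemMult}
Under these hypotheses, $\Hom(\cX,\cE)$ is finite-dimensional for every bifinite bimodule $\cX\subset\cE$. Moreover, every bifinite $Q$--$Q$ sub-bimodule of $B$ is controlled, and likewise for $P$ and $A$.
\end{lemma}

\begin{proof}
Write $\cX=xP^k=Q^ly$, with $y_j=xc_j$ and $x_i=c_i'y$. For $\phi,\psi\in\Hom(\cX,\cE)$, the element $\phi(x)\psi(x)^*$ lies in $Q'\cap B=\C$, and this defines an inner product. If $\phi_1,\dots,\phi_N$ are orthonormal, then $\sum_t\phi_t(x)^*\phi_t(x)\le1$, and so
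\[
\sum_t\phi_t(y)^*\phi_t(y)\le\sum_jc_j^*c_j.
\]
Each term on the left lies in $P'\cap A=\C$. It is at least $(\sum_i\|c_i'\|)^{-2}$, because $1=\|\phi_t(x)\|\le\sum_i\|c_i'\|\|\phi_t(y)\|$. This bounds $N$.

Now let $\cU\subset B$ be bifinite. Applying the above to the trivial Morita equivalence $B$, we see that the increasing subspaces $\Hom(\cU,\cW_m)$ of $\Hom(\cU,B)$ are constant for $m\ge m_0$. So $\Pi_{\cW_m}=\Pi_{\cW_{m_0}}$ on $\cU$ for all $m\ge m_0$. For $u\in\cU$, the element $u-\Pi_{\cW_{m_0}}u$ is then orthogonal to every $\cW_m$. It vanishes because $F_0$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFactor}]
The relation $\cX=xP^k=Q^ly$ constructed above is bifinite. So $\cX\cV_n\cX^*$ and $\cX^*\cW_n\cX$ are bifinite, hence controlled. The elements $xx^*$ and $y^*y$ are nonzero scalars.
\end{proof}

\subsection{Crossed products}

\begin{theorem}\label{ThmCrossed}
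Let $\Gamma$ and $\Lambda$ be countable torsion-free groups with outer actions on $\sigma$-finite factors $P$ and $Q$, implemented in the crossed products by unitaries $u_g$ and $v_h$. For every $^*$-isomorphism $\Phi\colon P\rtimes_r\Gamma\to Q\rtimes_r\Lambda$, there are a unitary $w\in Q\rtimes_r\Lambda$ and a group isomorphism $\gamma\colon\Gamma\to\Lambda$ such that
\[
w\Phi(P)w^*=Q\quad\text{and}\quad w\Phi(u_g)w^*\in Qv_{\gamma(g)}\ \text{ for all }g\in\Gamma.
\]
In particular, the two actions are cocycle conjugate.
\end{theorem}

\begin{proof}
Identify $A=P\rtimes_r\Gamma$ with $B=Q\rtimes_r\Lambda$ through $\Phi$, and take $\cE=A$. Outerness makes the isotropy trivial in Example \ref{ExCrossed}, so Lemma \ref{LemMult} applies. Let $\cX$ be a nonzero bifinite bimodule with a basis $x$, and let $\theta\colon Q\to P_1=eM_k(P)e$ be as in \eqref{EqTheta}. The algebra $\theta(Q)'\cap P_1\cong\Hom(\cX,\cX)$ is finite-dimensional. Cutting by a minimal projection, we may assume that it is $\C e$. Rescale $x$ so that the scalar $xx^*$ is $1$. Then $x^*x$ is a nonzero projection in $C=\theta(Q)'\cap eM_k(A)e$.

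We claim that $x^*x=e$. The Fourier components of an element of $C$ again lie in $C$. Let $C_g$ be the space of elements of $C$ of degree $g$. As $C_1=\C e$, each nonzero $C_g$ is spanned by a unitary $w_g$, and $\Gamma_0=\{g:C_g\ne0\}$ is a subgroup. For $g\in\Gamma_0$, the formula $xc\mapsto xw_gc$ ($c\in eP^k$) defines an element of $\Hom(\cX,\cE)$. So the matrices $x^*xw_g$ span a finite-dimensional space. Each has finite Fourier support, because $\cX^*\cX$ is controlled. The support of $x^*xw_g$ contains $g$, because $E_0(x^*x)\ne0$. Hence $\Gamma_0$ is finite, and therefore trivial. Thus $C=\C e$, which proves the claim.

Next, consider a controlled weak$^*$-closed $Q$--$Q$ bimodule in $B$. The orthogonal projection onto it is a bimodule map, so it sends each $v_h$ to a scalar multiple of $v_h$. The bimodule is therefore $\sum_{h\in S}Qv_h$ for a finite set $S$. This applies to the von Neumann algebra $xP_1x^*=\cX\cX^*$. In that case $S$ is a subgroup, hence trivial, and so $xP_1x^*=Q$.

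We now check that $e$ is equivalent to $1_P$ in the matrices over $P$. They are equivalent over $A$, through $x$. If $P$ is finite, its trace composed with $E_0$ is a trace on $A$, and the assertion follows. If $P$ is infinite, the finite projections generate a proper $\Gamma$-invariant norm-closed ideal $I$ of $P$. The ideal of $A$ generated by $I$ is mapped into $I$ by $E_0$, so it does not contain $1=xex^*$. Hence $e$ is infinite, and it is equivalent to $1_P$ by $\sigma$-finiteness.

Choose $c\in P^k$ with $c^*c=1$ and $cc^*=e$. Then $w=xc$ is a unitary in $A$ with $wPw^*=Q$. The bimodule $Qwu_gw^*=\cX u_g\cX^*$ is weak$^*$-closed and controlled, so it contains some $v_h$. Hence it equals $Qv_h$; put $\gamma(g)=h$. The map $\gamma$ is a homomorphism. It is injective because the $Pu_g$ are distinct, and surjective because their span is dense.
\end{proof}

\subsection{The role of the hypotheses}\label{SecSharp}
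Both examples below use the observation from \cite[Section 4.2.3]{BES} that the finite-dimensional subspaces of a unital $^*$-algebra in $\cB(H)$ form a quantum coarse structure on $\cB(H)$.

\begin{example}
With isotropy, the word ``approximate'' cannot be removed from Theorem \ref{ThmMain}. Let $\cM=\cN=\cB(\ell_2)$ and let $s$ be the unilateral shift. Let $\sV$ come from the $^*$-algebra generated by $s$, and $\sW$ from the one generated by $s$ and $\exp(s)$. Both spaces have bounded geometry, and both quantum uniform Roe algebras are the Toeplitz algebra.

Suppose that some imprimitivity bimodule contains a coarse equivalence $\cX$. The compact operators form the smallest nonzero closed ideal, so the bimodule descends to a self-equivalence of $C(\mathbb T)$. Writing $\varsigma$ for the symbol map, we obtain a homeomorphism $\phi$ of $\mathbb T$ with $\varsigma(\xi^*b\xi)=\varsigma(\xi^*\xi)\cdot(\varsigma(b)\circ\phi)$ for all $\xi\in\cX$ and $b\in B$. By fullness we can choose $\xi$ with $f=\varsigma(\xi^*\xi)\ne0$. Then $f$, $f\phi$, and $f\exp(\phi)$ are trigonometric polynomials. So $\phi$ and $\exp(\phi)$ are rational functions on some arc, and are algebraically dependent there. This is impossible, since $z$ and $\exp(z)$ are algebraically independent on every arc.
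\end{example}

\begin{example}
The algebra $\cN=\C\subset\cB(\ell_2)$ carries a structure of bounded geometry with $Q=B=\cB(\ell_2)$. The same \cstar-algebra arises from two structures on $\cM=\cB(\ell_2)$, where $P=\C$. One consists of all finite-dimensional subspaces; its members have bases for any faithful state, but it is not metrizable. The other consists of all weak$^*$-closed subspaces; it is metrizable, but its members need not have bases. In both cases the conclusion of Theorem \ref{ThmMain}(3) fails.
\end{example}

\end{document}
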